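\documentclass[10pt]{amsart}

\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Op}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
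\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Localization in the expanded spectrum]
{Localization in the expanded spectrum for weak random abstract perturbations: a short variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Schr\"odinger operators on a layer or on Euclidean space which are perturbed, in each cell of a lattice, by a weak random operator. The perturbation may be non-local, and its dependence on the random parameter may be non-linear and non-monotone. Borisov, T\"aufer and Veseli\'c gave conditions under which the spectrum moves downwards at a linear or quadratic rate in the coupling constant, and an interval of the corresponding length at its bottom is dynamically localized. We give a short, self-contained proof of this theorem. The initial scale estimate comes from comparing a configuration with its neighbours, the Wegner estimate from a dilation of the random variables, and the induction on scales from one inequality for weak solutions. Several hypotheses of the original theorem turn out to be unnecessary.
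\end{abstract}

\maketitle

\section{Introduction}

Disorder can trap a quantum particle which would travel freely through a periodic medium. For a random Hamiltonian and an energy interval $I$, this effect is expressed in two ways. One speaks of \emph{Anderson localization} if the spectrum in $I$ is pure point and the eigenfunctions decay exponentially. One speaks of \emph{dynamical localization} if the spatial moments of an initially localized state with energies in $I$ stay bounded in time. Either statement has content only if $I$ meets the spectrum. At weak disorder one therefore has to control the position and the length of $I$ in terms of the coupling constant $\e$.

The classical proofs use that the operator is monotone in the random variables. Without monotonicity, both of their inputs become harder. Wegner estimates below the unperturbed spectrum were obtained by Klopp \cite{Klopp-95} and by Hislop and Klopp \cite{HislopK-02}. Initial length scale estimates for sign-changing potentials were proved at weak disorder in \cite{Klopp-02}, for single site potentials of non-zero mean, and under a reflection symmetry in \cite{KloppN-09}. For abstract perturbations acting in the cells of a lattice, an initial length scale estimate is due to Borisov, Golovina and Veseli\'c \cite{BorisovGV-16}, and the motion of the spectral minimum was studied in \cite{BorisovHEV-18}.

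The work closest to ours is that of Borisov, T\"aufer and Veseli\'c \cite{BTV}. Their main result, \cite[Theorems~2.7 and~2.8]{BTV}, is dynamical localization for such abstract perturbations in an interval of length proportional to $\e$ or $\e^2$ at the bottom of the spectrum. Their proof identifies the optimal configuration, builds Mezincescu boundary conditions from its ground state, and expands the lowest eigenvalue of a large box by means of a reduced resolvent. The Wegner estimate is derived from trace estimates for a Birman--Schwinger operator. Then Combes--Thomas, Simon--Lieb and eigenfunction decay inequalities and a generalized eigenfunction expansion are used to enter the multi-scale analysis of Germinet and Klein \cite{GerminetK-01,GerminetK-03}.

We prove the same localization theorem without these tools. The steps, and the origin of the ideas in them, are as follows.
\begin{enumerate}[(i)]
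\item
\emph{Initial length scale estimate} (Theorem~\ref{thm:initial}, proof in Section~\ref{s:initial}).
A random variable lying well inside its range can be moved in either direction, and one of the two moves lowers the energy. No admissible configuration has energy below the spectral minimum. Hence a configuration with many such variables stays away from this minimum, whose value we never need to know. This comparison is the main new step. It is related to the use of concavity in \cite{KloppN-09}, but needs no symmetry. It is followed by the usual Lifshitz tail argument, cf.~\cite{Stollmann-01}.
\item
\emph{Wegner estimate} (Theorem~\ref{thm:Wegner}, proof in Section~\ref{s:Wegner}).
Multiplying all random variables by a number $s>1$ lowers all relevant eigenvalues, but hardly changes the probability measure. This dilation is the flow of the vector field of \cite{Klopp-95,HislopK-02}. Using a finite displacement instead of a derivative is in the spirit of \cite{Stollmann-00}.
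\item
\emph{Induction on scales} (Lemma~\ref{lem:MSA}).
We follow the two-box scheme of von Dreifus and Klein \cite{DreifusK-89}, which goes back to \cite{FrohlichS-83}. We allow a growing number of singular boxes as in \cite{GerminetK-01}, and descend through concentric spheres as in the work of Spencer and Chulaevsky \cite{Spencer-88,Chulaevsky-12}. Since we measure weak solutions in $W^{1,2}$, no commutators occur. Widman's hole-filling device \cite{Widman-71} takes the place of the Combes--Thomas estimate.
\item
\emph{Dynamical localization} (Theorem~\ref{thm:main}, proof in Section~\ref{s:localization}).
As in \cite{GerminetK-01}, see also \cite{DamanikS-01}, we sort the energies according to which of two boxes is regular. We use vectors with very small spectral support in place of generalized eigenfunctions.
\end{enumerate}

No statement of \cite{BTV} and no multi-scale theorem is used. Apart from elementary spectral theory, we rely on four textbook facts, each stated where it is needed: the non-randomness of the spectrum, interpolation of Sobolev spaces, Hoeffding's inequality, and the RAGE theorem.

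\section{Setting and results for operators on layers}
\label{s:results}

Let $n\geq1$, $d>0$ and $\Pi:=\RR^n\times(0,d)$, with points $x=(x',x_{n+1})$. Let $e_1,\dots,e_n$ be a basis of $\RR^n$, let $\square'$ be the open parallelepiped which it spans, and put $\square:=\square'\times(0,d)$. For $k\in\ZZ^n$ we write $\square_k$ for the translate of $\square$ by $\sum_i k_ie_i$, $\chi_k$ for its indicator function, and $|k|:=\max_i|k_i|$.

The unperturbed operator is $\Op^0:=-\Delta+V_0$ in $L^2(\Pi)$, where $V_0=V_0(x_{n+1})$ is real, measurable and bounded. Each component of $\partial\Pi$ carries a Dirichlet or a Neumann condition. Let $\Lambda_0$ be the lowest eigenvalue of $-d^2/dx_{n+1}^2+V_0$ on $(0,d)$ with these conditions. Let $\Psi_0$ be its positive eigenfunction, regarded as a function on $\Pi$ and normalized in $L^2(\square)$.

The single site perturbation is
\[
\cL(t):=t\cL_1+t^2\cL_2+t^3\cL_3(t),\qquad t\in[-T,T].
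\]
Here $\cL_1,\cL_2,\cL_3(t)\colon W^{2,2}(\square)\to L^2(\square)$ are bounded and symmetric, and $\cL_3(t)$ and $\partial_t\cL_3(t)$ are bounded uniformly in $t$. Let $\cL^{(k)}(t)$ be the translate of $\cL(t)$ to $\square_k$; it is applied to the restriction of a function to $\square_k$, and the result is extended by zero. For small $\e>0$ and $\xi\in[-1,1]^{\ZZ^n}$, the operator
\[
\Op(\xi):=\Op^0+\sum_{k\in\ZZ^n}\cL^{(k)}(\e\xi_k)
\]
is self-adjoint on the domain of $\Op^0$ and bounded below, by the Kato--Rellich theorem.

Let $\mu$ be a probability measure on $[-1,1]$ with $\max\supp\mu=1$ whose density $h_0$ has bounded variation on $\RR$. This includes the absolutely continuous densities of \cite{BTV}. We put $\Omega:=(\supp\mu)^{\ZZ^n}$ and $\PP:=\bigotimes_k\mu$, and write $\omega$ for the random element of $\Omega$. The family $\Op=\Op(\omega)$ is ergodic, so its spectrum is almost surely equal to a fixed closed set $\Sigma_\e$, see e.g.~\cite{Stollmann-01}. We put $E_0:=\min\Sigma_\e$.

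Let $\Lambda_1:=(\cL_1\Psi_0,\Psi_0)_{L^2(\square)}$. Throughout the paper we assume that one of the following cases holds.
\begin{description}
\item[Case I] $\Lambda_1<0$. We then put $p:=1$.
\item[Case II] $\Lambda_1=0$, $\cL_2\leq0$, and at least one of $\cL_1\Psi_0$ and $(\cL_2\Psi_0,\Psi_0)_{L^2(\square)}$ is non-zero. We then put $p:=2$.
\end{description}

\begin{convention}
The positive constants $c$, $C$, $\gamma$, $t_0$, and those implied by $O(\cdot)$, depend only on $\Op^0$, the lattice, $\cL(\cdot)$ and $\mu$. The values of $c$ and $C$ may vary between occurrences. Constants $C_\e$ may also depend on $\e$. All statements are made for $\e\in(0,t_0]$, and $t_0$ is decreased finitely many times without comment.
\end{convention}

The first statement says that the spectrum expands.

\begin{theorem}\label{thm:minimum}
We have $\Op(\xi)\geq E_0$ for every $\xi\in\Omega$, and $\Lambda_0-C\e\leq E_0\leq\Lambda_0-c\e^p$.
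\end{theorem}

For $\alpha\in\ZZ^n$ let $B_r(\alpha):=\{k\in\ZZ^n:|k-\alpha|\leq r\}$. A \emph{box} is such a set with integer radius $r\geq1$, and its boundary is $\partial B_r(\alpha):=\{k:|k-\alpha|=r\}$. For a box $B$, let $\Op_B$ be the restriction of $\Op$ to the region formed by the cells of $B$, with Dirichlet conditions on its lateral boundary. It is defined by its quadratic form in Section~\ref{s:minimum}. The next two theorems are the probabilistic inputs.

\begin{theorem}\label{thm:initial}
There is $\gamma>0$ such that $E_0\leq\Lambda_0-4\gamma\e^p$ and, for every box $B$,
\[
\PP\big(\Op_B\geq E_0+2\gamma\e^p\big)\geq1-|B|\exp(-c\e^{-1/4}).
\]
\end{theorem}

We fix this $\gamma$ from now on.

\begin{theorem}\label{thm:Wegner}
For every box $B$, every $E\leq\Lambda_0-2\gamma\e^p$ and every $\kappa>0$,
\[
\PP\big(\dist(E,\sigma(\Op_B))\leq\kappa\big)\leq C\e^{-p}|B|^2\kappa .
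\]
\end{theorem}

We write $P_K$ for the spectral projection of $\Op$ onto $K\subset\RR$, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. The main result is the following.

\begin{theorem}\label{thm:main}
In Case I and in Case II there are $t_0,\gamma>0$ such that, for all $\e\in(0,t_0]$, the interval
\[
I:=[\min\Sigma_\e,\ \min\Sigma_\e+\gamma\e^p]
\]
has the following properties.
\begin{enumerate}[(a)]
\item It meets $\Sigma_\e$ and is contained in $(-\infty,\Lambda_0-3\gamma\e^p]$.
\item Almost surely, the spectrum of $\Op$ in $I$ is pure point and the corresponding eigenfunctions decay exponentially.
\item For all $\alpha,\beta\in\ZZ^n$,
\begin{equation}\label{eq:kernel}
\EE\sup_f\|\chi_\alpha f(\Op)P_I\chi_\beta\|_{\HS}^2\leq C_\e\exp\big(-|\alpha-\beta|^{1/11}\big),
\end{equation}
where $f$ ranges over the continuous functions on $I$ with $|f|\leq1$. In particular, $I$ exhibits dynamical localization:
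\begin{equation}\label{eq:moments}
\EE\sup_{t\in\RR}\big\||x|^qe^{-\iu t\Op}P_I\chi_\beta\big\|_{\HS}^2<\infty
\qquad\text{for all } q\geq0,\ \beta\in\ZZ^n.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorems~2.7 and~2.8]{BTV}.
\begin{enumerate}
\item
Case~I is the same as there. In the quadratic case, \cite[Theorem~2.8]{BTV} assumes $\Lambda_1=0$, $\cL_2\leq0$, $b:=\min\supp\mu>-1$ and $\eta>0$, where
\[
\eta:=-(b+1)\Lambda_2+(1-b)(\Phi_1-\Psi_1,\cL_1\Psi_0),\qquad
\Lambda_2:=(\cL_2\Psi_0,\Psi_0)+(\Psi_1,\cL_1\Psi_0),
\]
and $\Phi_1,\Psi_1$ solve certain problems in the cell. If $\cL_1\Psi_0$ and $(\cL_2\Psi_0,\Psi_0)$ both vanish, then $\eta=0$. So these hypotheses imply our Case~II.
\item
We need neither $\eta>0$ nor $b>-1$; the case $b=-1$ is left open in \cite[Remark~2.2]{BTV}. We also do not need Assumptions~M and~R of \cite{BTV}, which concern the Mezincescu boundary term and the interaction of $\cL(t)$ with cut-off functions.
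\item
The formula for $\min\Sigma_\e$ and the explicit eigenvalue bounds in \cite[Theorems~2.3 and~2.5]{BTV} are steps of the original proof. They are neither used nor reproved here. The localization theorems of \cite{BTV} specify no decay rate, and we have not optimized the exponent in \eqref{eq:kernel}.
\end{enumerate}
\end{remark}

\section{Operators on the entire space, and an example}

All statements hold for operators on $\RR^n$, the setting of \cite[Section~3]{BTV}, with the same proofs. One omits the variable $x_{n+1}$ and reads
\[
\Pi=\RR^n,\qquad\square=\square',\qquad V_0=0,\qquad\Lambda_0=0,\qquad\Psi_0=|\square'|^{-1/2}.
\]

Many examples are given in \cite[Section~4]{BTV}, and we mention only one which lies outside the hypotheses made there. Let $\cL(t)$ be multiplication by $tW$, where $W\neq0$ is real, bounded and measurable with $\int_\square W\Psi_0^2=0$, and let $\mu$ be uniform on $[-1,1]$. This model is in Case~II.

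\section{Quadratic forms and the minimum of the spectrum}
\label{s:minimum}

After adding a constant to $V_0$, we assume from now on that $\Lambda_0=0$.

\subsection{The forms}
Let $\cV$ be the space of functions in $W^{1,2}(\Pi)$ which vanish on the Dirichlet part of $\partial\Pi$. We write $\|u\|$ for the $L^2$-norm and $\nn u$ for the $W^{1,2}$-norm. A subscript $k\in\ZZ^n$ or $A\subset\ZZ^n$ restricts a norm or a scalar product to the corresponding cells. For a Hermitian form we abbreviate $\fa(u):=\fa(u,u)$. Put
\[
\fa_k(u,v):=\int_{\square_k}\big(\nabla u\cdot\nabla\overline v+V_0u\overline v\big)\,dx,
\qquad \fa:=\sum_k\fa_k .
\]
Since $\Psi_0$ is the transversal ground state and has energy zero, every $u\in\cV$ satisfies
\begin{equation}\label{eq:a}
\fa_k(u)\geq0,\qquad\fa_k(u,\Psi_0)=0,\qquad\nn u_k^2\leq\fa_k(u)+C\|u\|_k^2 .
\end{equation}

If $S\colon W^{2,2}(\square)\to L^2(\square)$ is bounded and symmetric, the form $(Su,v)$ is bounded by $\|S\|$ both on $W^{2,2}\times L^2$ and on $L^2\times W^{2,2}$. On the Lipschitz domain $\square$ we have $[L^2,W^{2,2}]_{1/2}=W^{1,2}$. By bilinear interpolation \cite[Theorem~4.4.1]{BerghL-76}, the form is therefore bounded by $C\|S\|$ on $W^{1,2}\times W^{1,2}$. Thus $\cL^{(k)}(t)$ and its three terms define bounded Hermitian forms on $W^{1,2}(\square_k)$, with
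\begin{equation}\label{eq:l}
\fl_k^t=t\,\fl_{1,k}+t^2\fl_{2,k}+\fr_k^t,\qquad
\|\fr_k^t\|\leq C|t|^3,\qquad
\|\fr_k^{st}-s\,\fr_k^t\|\leq C(s-1)|t|^3
\end{equation}
for $|t|\leq T/2$ and $1\leq s\leq2$. For $\xi\in[-2,2]^{\ZZ^n}$ let $\fh_\xi:=\fa+\sum_k\fl_k^{\e\xi_k}$ on $\cV$. By \eqref{eq:a} and \eqref{eq:l},
\[
|\fh_\xi(u)-\fa(u)|\leq C\e\big(\fa(u)+\|u\|^2\big).
\]
It follows that
\begin{gather}
\fh_\xi(u)\geq-C\e\|u\|^2,\qquad c\nn u^2\leq\fh_\xi(u)+\|u\|^2\leq C\nn u^2,\label{eq:coercive}\\
\fh_\xi(u)\leq0\quad\Longrightarrow\quad\fa(u)\leq C\e\|u\|^2.\label{eq:low}
\end{gather}
In particular $\fh_\xi$ is closed. For $\xi\in\Omega$ the associated operator extends the self-adjoint operator $\Op(\xi)$, so the two coincide.

For a box $B$, let $\cV_B$ consist of the functions in $\cV$ which vanish outside the cells of $B$. The operator $\Op_B(\xi)$ is the one associated with the restriction of $\fh_\xi$ to $\cV_B$. It has compact resolvent and depends only on $(\xi_k)_{k\in B}$. For $B=B_r(\alpha)$ we also fix a Lipschitz function $\theta_B=\theta_B(x')$ with $0\leq\theta_B\leq1$ and $|\nabla\theta_B|\leq C$ which equals $1$ on the cells of $B_{r-1}(\alpha)$ and $0$ outside the cells of $B$.

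\subsection{Poincar\'e inequality}
Let $Q\subset\ZZ^n$ be a cube with $N^n$ points. The form $\sum_{k\in Q}\fa_k$ belongs to the sum of the transversal operator and the Neumann Laplacian on a translate of $N\square'$. By separation of variables and scaling, its kernel is spanned by $\Psi_0$ and its next eigenvalue is at least $cN^{-2}$. Hence, for $u\in\cV$,
\begin{equation}\label{eq:Poincare}
\|u-z\Psi_0\|_Q^2\leq CN^2\sum_{k\in Q}\fa_k(u),\qquad z:=N^{-n}(u,\Psi_0)_Q .
\end{equation}
For $N=1$ we write $z_k(u):=(u,\Psi_0)_k$ and obtain, using \eqref{eq:a},
\begin{equation}\label{eq:cell}
\nn{u-z_k(u)\Psi_0}_k^2\leq C\fa_k(u),\qquad
\|u\|_k^2\leq|z_k(u)|^2+C\fa_k(u).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:minimum}}
We first fix a function $\phi$ and a number $\Theta<0$, both independent of $\e$. In Case~I let $\phi:=0$ and $\Theta:=\Lambda_1$. In Case~II choose $\phi\in C_c^\infty(\square)$ such that
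\begin{equation}\label{eq:Theta}
\Theta:=\fa_0(\phi)+2\RE(\cL_1\Psi_0,\phi)_{L^2(\square)}+(\cL_2\Psi_0,\Psi_0)_{L^2(\square)}<0 .
\end{equation}
If the last term is negative, $\phi=0$ will do. Otherwise that term is zero and $\cL_1\Psi_0\neq0$. Then some test function makes the middle term negative, and we take a small positive multiple of it. Let $\phi_k$ be the translate of $\phi$ to $\square_k$.

Let $\xi\in\Omega$, and let $u\in\cV$ be normalized and of bounded support. Then $\fh_\omega(u)$ is a continuous function of finitely many $\omega_k$. So, for each $\tau>0$, we have $\fh_\omega(u)<\fh_\xi(u)+\tau$ with positive probability. Since $\Sigma_\e$ is non-random, $E_0\leq\fh_\xi(u)$. Functions of bounded support are dense in $\cV$, and thus $\Op(\xi)\geq E_0$.

The bound $E_0\geq-C\e$ follows from \eqref{eq:coercive}. For the upper bound take $\xi\equiv1$ and the periodic function $U:=\Psi_0+\e\sum_k\phi_k$. By \eqref{eq:a} and \eqref{eq:l},
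\[
\fa_k(U)+\fl_k^\e(U)=\Theta\e^p+O(\e^{p+1}),\qquad\|U\|_k^2=1+O(\e).
\]
As $r\to\infty$, the Rayleigh quotient of $\theta_{B_r(0)}U$ converges to the ratio of these two numbers, because the boundary cells contribute only $O(r^{n-1})$. Hence $E_0\leq\Theta\e^p/2$. \qed

\section{Initial length scale estimate}
\label{s:initial}

A function of bounded variation is continuous outside a countable set, so $h_0$ is positive on some interval. We can therefore fix $\xi_*$ and $\delta>0$ with $[\xi_*-2\delta,\xi_*+2\delta]\subset\supp\mu$. For $\xi\in\Omega$ put
\[
G=G(\xi):=\{k\in\ZZ^n:|\xi_k-\xi_*|\leq\delta\}.
\]
The variables indexed by $G$ can be changed by $\pm\delta$ without leaving $\Omega$.

\begin{lemma}\label{lem:comparison}
Let $\xi\in\Omega$, and let $u\in\cV$ satisfy $\|u\|=1$ and $\fh_\xi(u)\leq0$. Then
\[
\fh_\xi(u)\geq E_0+c\e^p\|u\|_G^2-C\e^{p+1}.
\]
\end{lemma}

\begin{proof}
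Fix $k\in G$ and put $t:=\e\xi_k$, $z:=z_k(u)$ and $w:=z\phi_k$, so that $\nn w_k\leq C\|u\|_k$. For $|s|\leq\e$ let
\[
F_k(s):=\fa_k(u+sw)+\fl_k^{t+s}(u+sw)-E_0\|u+sw\|_k^2 .
\]
In Case~I we have $w=0$, and \eqref{eq:l} gives
\[
F_k(s)=F_k(0)+sD+O(\e^2)\nn u_k^2,\qquad D:=\fl_{1,k}(u).
\]
We choose $s_k:=\delta\e$. In Case~II, \eqref{eq:l} and $E_0=O(\e)$ give
\[
F_k(s)=F_k(0)+sA+s^2D+O(\e^3)\nn u_k^2,\qquad
D:=\fa_k(w)+2\RE\fl_{1,k}(u,w)+\fl_{2,k}(u),
\]
where the real number $A$ does not depend on $s$. Its value is irrelevant: we choose $s_k=\pm\delta\e$ such that $s_kA\leq0$.

In both cases $D$ becomes $\Theta|z|^2$ when $u$ is replaced by $z\Psi_0$. By \eqref{eq:cell}, this replacement changes $D$ by at most $C\big(|z|\,\fa_k(u)^{1/2}+\fa_k(u)\big)$. Since $\Theta<0$, Young's inequality and \eqref{eq:cell} give $D\leq\frac\Theta2\|u\|_k^2+C\fa_k(u)$. Therefore
\begin{equation}\label{eq:gain}
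F_k(s_k)\leq F_k(0)-c\e^p\|u\|_k^2+C\e^p\fa_k(u)+C\e^{p+1}\nn u_k^2 .
\end{equation}

Now make these changes in all cells of $G$ at once. Put $s_k:=0$ for $k\notin G$, and
\[
\xi_k':=\xi_k+s_k/\e,\qquad u':=u+\sum_{k\in G}s_kz_k(u)\phi_k .
\]
Then $\xi'\in\Omega$. Also $u'\in\cV$, since $\phi_k\in C_c^\infty(\square_k)$ and $\sum_k|z_k(u)|^2\leq1$. By Theorem~\ref{thm:minimum} and \eqref{eq:gain},
\[
0\leq\fh_{\xi'}(u')-E_0\|u'\|^2
\leq\fh_\xi(u)-E_0-c\e^p\|u\|_G^2+C\e^p\fa(u)+C\e^{p+1}\nn u^2 .
\]
Finally, $\fa(u)\leq C\e$ by \eqref{eq:low}, and $\nn u\leq C$ by \eqref{eq:coercive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
Tile $\ZZ^n$ by cubes $Q$ of side $N:=\lceil\e^{-1/4}\rceil$. The events $\{k\in G(\omega)\}$ are independent and have a common probability $\nu>0$. By Hoeffding's inequality \cite{Hoeffding-63},
\[
\PP\big(|G\cap Q|<\nu N^n/2\big)\leq\exp(-\nu^2N^n/2).
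\]
So, with the probability stated in the theorem, $|G\cap Q|\geq\nu N^n/2$ for every cube $Q$ which meets $B$. On such a cube $\|\Psi_0\|_Q^2\leq(2/\nu)\|\Psi_0\|_{G\cap Q}^2$, and two applications of \eqref{eq:Poincare} give
\[
\|u\|_Q^2\leq C\|u\|_{G\cap Q}^2+CN^2\sum_{k\in Q}\fa_k(u).
\]
Let $u\in\cV_B$ with $\|u\|=1$ and $\fh_\omega(u)\leq0$. Summing over the cubes and using \eqref{eq:low}, we find $1\leq C\|u\|_G^2+C\e^{1/2}$, so that $\|u\|_G^2\geq c$. Lemma~\ref{lem:comparison} now gives $\fh_\omega(u)\geq E_0+2\gamma\e^p$ for some $\gamma>0$. By Theorem~\ref{thm:minimum} we may decrease $\gamma$ so that $E_0\leq-4\gamma\e^p$. The same lower bound then holds trivially when $\fh_\omega(u)>0$.
\end{proof}

Since $E_0\in\Sigma_\e$, this also proves part (a) of Theorem~\ref{thm:main}.

\section{Wegner estimate}
\label{s:Wegner}

Let $\lambda_1(\xi)\leq\lambda_2(\xi)\leq\dots$ be the eigenvalues of $\Op_B(\xi)$. At most $|B|$ of them are negative. Otherwise there would be a non-zero $u\in\cV_B$ with $\fh_\xi(u)\leq0$ and $z_k(u)=0$ for all $k$, and \eqref{eq:cell} and \eqref{eq:low} would give $\|u\|^2\leq C\fa(u)\leq C\e\|u\|^2$.

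\begin{proof}[Proof of Theorem~\ref{thm:Wegner}]
We may assume $\kappa\leq\gamma\e^p/6$, since otherwise the bound is trivial. Put $s:=1+6\kappa/(\gamma\e^p)\in(1,2]$. For $|t|\leq\e$, \eqref{eq:l} gives
\[
\fl_k^{st}(u)-s\,\fl_k^t(u)=s(s-1)t^2\fl_{2,k}(u)+\fr_k^{st}(u)-s\,\fr_k^t(u)\leq C(s-1)\e^{p+1}\nn u_k^2,
\]
where in Case~II we used $\fl_{2,k}\leq0$. Together with \eqref{eq:a} this yields
\[
\fh_{s\omega}(u)-s\,\fh_\omega(u)\leq(s-1)\big(C\e^{p+1}\nn u^2-\fa(u)\big)\leq(s-1)\tfrac\gamma2\e^p\|u\|^2 .
\]
By the min-max principle,
\[
\lambda_j(s\omega)\leq\lambda_j(\omega)+(s-1)\big(\lambda_j(\omega)+\tfrac\gamma2\e^p\big).
\]
Since $E+\kappa\leq-\gamma\e^p$, we conclude that
\begin{equation}\label{eq:push}
\lambda_j(\omega)\leq E+\kappa\quad\Longrightarrow\quad\lambda_j(s\omega)\leq E-2\kappa .
\end{equation}

The variable $s\omega_k$ has density $s^{-1}h_0(\cdot/s)$, and
\[
\|s^{-1}h_0(\cdot/s)-h_0\|_{L^1}\leq(s-1)\big(1+\operatorname{Var}h_0\big).
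\]
This follows by differentiating in $s$ when $h_0$ is smooth, and by mollification in general. So the laws of $(s\omega_k)_{k\in B}$ and $(\omega_k)_{k\in B}$ differ by at most $C|B|(s-1)$ in total variation. By \eqref{eq:push},
\[
\PP\big(\lambda_j(\omega)\leq E+\kappa\big)\leq\PP\big(\lambda_j(\omega)\leq E-2\kappa\big)+C|B|(s-1).
\]
Thus $\PP(|\lambda_j(\omega)-E|\leq\kappa)\leq C|B|(s-1)$, and it remains to sum over $j\leq|B|$.
\end{proof}

\begin{corollary}\label{cor:two}
Let $B$ and $B'$ be disjoint boxes and let $\kappa>0$. The probability that some $E\in I$ is within distance $\kappa$ of both $\sigma(\Op_B)$ and $\sigma(\Op_{B'})$ is at most $C\e^{-p}|B|^2|B'|\kappa$.
\end{corollary}

\begin{proof}
We may assume $\kappa\leq\gamma\e^p$. On the event in question, $\Op_{B'}$ has an eigenvalue $\lambda\leq-2\gamma\e^p$ with $\dist(\lambda,\sigma(\Op_B))\leq2\kappa$. Condition on $(\omega_k)_{k\in B'}$ and apply Theorem~\ref{thm:Wegner} to each of the at most $|B'|$ candidates for $\lambda$.
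\end{proof}

\section{Localization}
\label{s:localization}

In this section we prove parts (b) and (c) of Theorem~\ref{thm:main}. For $E\in I\subset[-1,0]$ write $\fh^E(u,v):=\fh_\omega(u,v)-E(u,v)$. We call $u\in\cV$ an \emph{$E$-solution in $B$} if $\fh^E(u,v)=0$ for all $v\in\cV_B$. It is then an $E$-solution in every box contained in $B$.

\subsection{A boundary estimate}

\begin{lemma}\label{lem:boundary}
Let $B$ be a box, $E\in I$ and $\kappa\in(0,1]$, and assume $\dist(E,\sigma(\Op_B))\geq\kappa$.
\begin{enumerate}[(i)]
\item Let $F$ be an antilinear functional on $\cV_B$ with $|F(v)|\leq M\nn v$. There is a unique $g\in\cV_B$ with $\fh^E(g,\cdot)=F$ on $\cV_B$, and $\nn g\leq CM/\kappa$.
\item Every $E$-solution $u$ in $B$ satisfies $\nn u_B\leq C\kappa^{-1}\nn u_{\partial B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:coercive}, the norms $\nn v$ and $\|(\Op_B+1)^{1/2}v\|$ are equivalent on $\cV_B$, uniformly in $B$. Expand in eigenfunctions of $\Op_B$ and use $(\lambda_j+1)/|\lambda_j-E|\leq2/\kappa$.

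(ii) The function $g:=\theta_Bu$ lies in $\cV_B$, and $\fh^E(g,v)=-\fh^E((1-\theta_B)u,v)$ for $v\in\cV_B$. The right hand side is a sum over cells. On each cell not indexed by $\partial B$, one of its two arguments vanishes. So (i) applies with $M=C\nn u_{\partial B}$. Finally, $\nn u_B\leq\nn g+\nn u_{\partial B}$.
\end{proof}

\subsection{Induction on scales}
We call a box $B=B_L(\alpha)$ \emph{$(m,E)$-regular} if $\dist(E,\sigma(\Op_B))\geq\exp(-L^{1/4})$ and
\[
\nn u_\alpha\leq e^{-mL}\nn u_B\qquad\text{for every $E$-solution $u$ in $B$.}
\]
Otherwise it is \emph{$(m,E)$-singular}. Regularity depends only on $(\omega_k)_{k\in B}$ and is preserved when $m$ decreases. Put
\[
\cP(L,m):=\sup_{|\alpha-\beta|>2L}
\PP\big(\exists E\in I:\ B_L(\alpha)\text{ and }B_L(\beta)\text{ are both $(m,E)$-singular}\big).
\]
These events are open, hence measurable, because regularity is a closed condition on $(E,\omega)$. Indeed, for $E\notin\sigma(\Op_B)$ the $E$-solutions are the functions $u-g$, where $u\in\cV$ and $g$ is given by Lemma~\ref{lem:boundary}(i) with $F=\fh^E(u,\cdot)$, and $g$ depends continuously on $(E,\omega)$.

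\begin{lemma}\label{lem:MSA}
Let $L_0:=\lceil\e^{-12}\rceil$ and $L_{j+1}:=L_j^2$. Then $\cP(L_j,\e^5)\leq\exp(-L_j^{1/5})$ for all $j\geq1$.
\end{lemma}

\begin{proof}
\emph{The initial scale.}
Suppose that $\Op_{B_{L_0}(\alpha)}\geq E_0+2\gamma\e^p$. The same bound holds for all $B_r(\alpha)$ with $1\leq r\leq L_0$, since their form domains are smaller. Let $E\in I$, let $u$ be an $E$-solution in $B_{L_0}(\alpha)$, and put $S_r:=\nn u_{B_r(\alpha)}^2$. Lemma~\ref{lem:boundary}(ii) with $\kappa=\gamma\e^2$ gives $S_r\leq C\e^{-4}(S_r-S_{r-1})$, whence
\[
S_{r-1}\leq e^{-c\e^4}S_r\leq e^{-4\e^5}S_r,\qquad1\leq r\leq L_0 .
\]
Since also $\gamma\e^2\geq\exp(-L_0^{1/4})$, the box $B_{L_0}(\alpha)$ is $(2\e^5,E)$-regular for all $E\in I$. By Theorem~\ref{thm:initial},
\begin{equation}\label{eq:start}
\cP(L_0,2\e^5)\leq(2L_0+1)^n\exp(-c\e^{-1/4})\leq L_0^{-5n}.
\end{equation}

\emph{The induction step.}
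Let $\ell\geq L_0$, $L:=\ell^2$ and $\e^5\leq m\leq2\e^5$. We claim that
\begin{equation}\label{eq:step}
\cP(\ell,m)\leq\ell^{-5n}\quad\Longrightarrow\quad\cP(L,m-3\ell^{-1/2})\leq\exp(-L^{1/5}).
\end{equation}
The lemma follows from \eqref{eq:start} and \eqref{eq:step}, because $\exp(-L^{1/5})\leq L^{-5n}$ and $\sum_j3L_j^{-1/2}\leq6\e^6\leq\e^5$.

To prove \eqref{eq:step}, let $|\alpha-\beta|>2L$, $J:=\lceil\sqrt\ell\,\rceil$ and $\kappa:=e^{-\sqrt\ell}=\exp(-L^{1/4})$. We exclude two events.
\begin{enumerate}[(1)]
\item Some $E\in I$ is within distance $\kappa$ of both $\sigma(\Op_{B_r(\alpha)})$ and $\sigma(\Op_{B_{r'}(\beta)})$, for some $r,r'\leq L$. By Corollary~\ref{cor:two}, this has probability at most $C\e^{-2}L^{3n+2}\kappa$.
\item For some $E\in I$, one of $B_L(\alpha)$, $B_L(\beta)$ contains $2J$ pairwise disjoint $(m,E)$-singular boxes of radius $\ell$. Group these boxes into $J$ pairs, use independence, and sum over their positions. The probability is at most $2\big((2L+1)^{2n}\ell^{-5n}\big)^J\leq2\kappa$.
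\end{enumerate}
Since $\e^{-2}\leq L$, the two probabilities add up to at most $\exp(-L^{1/5})$.

Assume that neither event occurs, and let $E\in I$. As (1) fails, for one of the two centres, say $\alpha$, all boxes $B_r:=B_r(\alpha)$ with $1\leq r\leq L$ satisfy $\dist(E,\sigma(\Op_{B_r}))\geq\kappa$. Call $i\in\{1,\dots,\ell-1\}$ \emph{good} if $B_\ell(k)$ is $(m,E)$-regular for every $k\in\partial B_{i\ell}$. Boxes belonging to indices which differ by at least $3$ are disjoint. As (2) fails, each residue class modulo $3$ contains fewer than $2J$ indices which are not good. So at least $\ell-6J$ indices are good.

Let $u$ be an $E$-solution in $B_L$. For good $i$, Lemma~\ref{lem:boundary}(ii) and regularity give
\[
\nn u_{B_{i\ell}}\leq C\kappa^{-1}\nn u_{\partial B_{i\ell}}
\leq C\kappa^{-1}(2L+1)^{n/2}e^{-m\ell}\nn u_{B_{(i+1)\ell}}
\leq e^{-(m\ell-2\sqrt\ell)}\nn u_{B_{(i+1)\ell}} .
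\]
Here $m\ell>2\sqrt\ell$, since $m\sqrt\ell\geq1/\e$. For the other indices we use $\nn u_{B_{i\ell}}\leq\nn u_{B_{(i+1)\ell}}$. Multiplying these bounds and noting that $6Jm\leq\sqrt\ell$, we obtain
\[
\nn u_\alpha\leq e^{-(\ell-6J)(m\ell-2\sqrt\ell)}\nn u_{B_L}\leq e^{-(m-3\ell^{-1/2})L}\nn u_{B_L}.
\]
Thus $B_L(\alpha)$ is $(m-3\ell^{-1/2},E)$-regular, which proves \eqref{eq:step}.
\end{proof}

From now on $m:=\e^5$.

\subsection{Decay of the kernel in operator norm}
We show that
\begin{equation}\label{eq:opnorm}
\EE\sup_f\|\chi_\alpha f(\Op)P_I\chi_\beta\|\leq C_\e\exp\big(-|\alpha-\beta|^{1/11}\big),
\end{equation}
with $f$ as in \eqref{eq:kernel}. The norm is at most $1$, so we may assume $2L<|\alpha-\beta|\leq2L^2$ for some $L=L_j$ with $j\geq1$. By Lemma~\ref{lem:MSA}, outside an event of probability at most $\exp(-L^{1/5})$, for each $E\in I$ one of $B_L(\alpha)$, $B_L(\beta)$ is $(m,E)$-regular. Fix such an $\omega$.

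Put $\varrho:=e^{-mL}$. Divide $I$ into at most $2/\varrho$ disjoint intervals $K$ of length at most $\varrho$, and pick a point $E_K$ in each. Suppose that $B:=B_L(\alpha)$ is $(m,E_K)$-regular, and let $u\in\Ran P_K$ with $\|u\|=1$. Then $\nn u\leq C$ and $\|(\Op-E_K)u\|\leq\varrho$. Apply Lemma~\ref{lem:boundary}(i) to $F(v):=((\Op-E_K)u,v)$. This gives $g\in\cV_B$ with $\nn g\leq C\varrho\exp(L^{1/4})$ such that $u-g$ is an $E_K$-solution in $B$. By regularity,
\[
\|u\|_\alpha\leq\varrho\nn{u-g}+\nn g\leq C\varrho\exp(L^{1/4}).
\]
This is a bound on $\|\chi_\alpha P_K\|$. Let $I_\alpha$ be the union of those $K$ for which $B_L(\alpha)$ is $(m,E_K)$-regular. Then
\[
\|\chi_\alpha P_{I_\alpha}\|^2=\Big\|\sum_{K\subset I_\alpha}\chi_\alpha P_K\chi_\alpha\Big\|
\leq\sum_{K\subset I_\alpha}\|\chi_\alpha P_K\|^2\leq C\varrho\exp(2L^{1/4}).
\]
For the remaining $K$ the box $B_L(\beta)$ is $(m,E_K)$-regular, so $\|\chi_\beta P_{I\setminus I_\alpha}\|^2$ obeys the same bound. Hence
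\[
\sup_f\|\chi_\alpha f(\Op)P_I\chi_\beta\|\leq\|\chi_\alpha P_{I_\alpha}\|+\|P_{I\setminus I_\alpha}\chi_\beta\|
\leq C\exp\big(L^{1/4}-mL/2\big).
\]
The expectation in \eqref{eq:opnorm} is therefore at most $C_\e\exp(-L^{1/5})$. Since $L^2\geq|\alpha-\beta|/2$, this proves \eqref{eq:opnorm}.

\subsection{Pure point spectrum and eigenfunctions}
Let $X_r:=\sum_{|k|\leq r}\chi_k$. The operators $X_r$ converge strongly to the identity, and they are $\Op$-compact by Rellich's theorem. In this situation the RAGE theorem \cite[Section~5.2]{Teschl-09} states that a vector $\varphi$ lies in the pure point subspace of $\Op$ if and only if
\[
\lim_{r\to\infty}\ \sup_{t\geq0}\|(1-X_r)e^{-\iu t\Op}\varphi\|=0 .
\]
By \eqref{eq:opnorm}, almost surely $\sum_\alpha\sup_t\|\chi_\alpha e^{-\iu t\Op}P_I\chi_\beta\|<\infty$ for all $\beta$. So the criterion holds for every $\varphi\in\Ran(P_I\chi_\beta)$. These ranges span a dense subspace of $\Ran P_I$, and the spectrum in $I$ is pure point.

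Exponential decay follows as in \cite{DreifusK-89}. By Lemma~\ref{lem:MSA} and the Borel--Cantelli lemma, almost surely the following holds for every $\alpha$ and all large $j$: if $E\in I$ and
\begin{equation}\label{eq:annulus}
2L_j<|\beta-\alpha|\leq6L_{j+1},
\end{equation}
then one of $B_{L_j}(\alpha)$, $B_{L_j}(\beta)$ is $(m,E)$-regular. Let $\psi$ be an eigenfunction with eigenvalue $E\in I$, and choose $\alpha$ with $\nn\psi_\alpha>0$. For large $j$ the box $B_{L_j}(\alpha)$ is singular, because $e^{-mL_j}\nn\psi\to0$. So, for large $j$ and all $\beta$ as in \eqref{eq:annulus},
\[
\nn\psi_\beta\leq e^{-mL_j}\nn\psi_{B_{L_j}(\beta)}\leq e^{-mL_j/2}\max_{|k-\beta|\leq L_j}\nn\psi_k .
\]
Given $\beta$ with $R:=|\beta-\alpha|$ large, choose $j$ with $4L_j<R\leq4L_{j+1}$. All sites at distance less than $R/2$ from $\beta$ satisfy \eqref{eq:annulus}, so the last inequality can be iterated $\lceil R/(2L_j)\rceil$ times. This gives $\nn\psi_\beta\leq e^{-mR/4}\nn\psi$ and proves part (b).

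\subsection{The Hilbert--Schmidt norm}
It remains to show that, almost surely,
\begin{equation}\label{eq:trace}
\|\chi_\alpha P_I\|_{\HS}\leq C_\e\qquad\text{for all }\alpha\in\ZZ^n .
\end{equation}
Indeed, $Y:=\chi_\alpha f(\Op)P_I\chi_\beta$ then has trace norm at most $C_\e$. So $\|Y\|_{\HS}^2\leq C_\e\|Y\|$, and \eqref{eq:kernel} follows from \eqref{eq:opnorm}. Multiplying \eqref{eq:kernel} by $(1+|\alpha|)^{2q}$ and summing over $\alpha$ gives \eqref{eq:moments}.

By translation it suffices to prove \eqref{eq:trace} for $\alpha=0$. Let $w(x):=\exp(-\sqrt\e\,|x'|)$, and let $\psi$ be an eigenfunction with eigenvalue $E\in I$. On each cell $\max w\leq C\min w$ and $|\nabla w|=\sqrt\e\,w$. Hence $\nn\psi_k\nn{w^2\psi}_k\leq C\nn{w\psi}_k^2$ and $\RE\fa(\psi,w^2\psi)=\fa(w\psi)-\e\|w\psi\|^2$. Consequently
\[
0\geq E\|w\psi\|^2=\RE\fh_\omega(\psi,w^2\psi)\geq\fa(w\psi)-C\e\nn{w\psi}^2 .
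\]
By \eqref{eq:a} this gives $\fa(w\psi)\leq C\e\|w\psi\|^2$. Summing \eqref{eq:cell} over $k$, we obtain
\[
\|w\psi\|^2\leq2\sum_k|z_k(w\psi)|^2=2\sum_k|(\psi,\chi_kw\Psi_0)|^2 .
\]
By part (b), $\Ran P_I$ has an orthonormal basis of such eigenfunctions. Summing over this basis and using Bessel's inequality, we get $\|wP_I\|_{\HS}^2\leq2\|w\Psi_0\|^2<\infty$. Since $w\geq c$ on $\square$, this proves \eqref{eq:trace} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
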